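\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill $\Box$\\}
\newenvironment{proofof}[1]{\noindent {\bf Proof of #1.}}{\hfill $\Box$\\}
\numberwithin{equation}{section}

\title{SRB measures and mixing for almost Anosov diffeomorphisms with arbitrary neutral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $C^2$ almost Anosov diffeomorphism of the two-torus has a unique SRB measure, finite or infinite, and that this measure is mixing. Nothing is assumed about the Taylor expansion at the neutral points. The main step is a Denjoy type estimate for orbits passing a neutral saddle. The result fails in dimension three: we construct a $C^\infty$ diffeomorphism of the three-torus, hyperbolic except at one fixed point, which has neither a finite nor an infinite SRB measure.
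\end{abstract}

\section{Introduction}

An almost Anosov diffeomorphism is hyperbolic except at finitely many periodic points. Hu and Young \cite{HY95} showed that one such point can destroy the SRB probability measure, which in their surface examples is replaced by an infinite one. Hu \cite{Hu00} proved that a transitive $C^4$ almost Anosov surface diffeomorphism has a finite or infinite SRB measure provided it is \emph{nondegenerate}, meaning that expansion and contraction vanish only quadratically at the neutral points. In the finite case, polynomial mixing rates were found for a range of parameters in \cite{HZ}. Bruin and Terhesiu \cite{BT} considered the local form
\begin{equation}\label{eq:BT}
f(x,y)=\big(x(1+a_0x^\kappa+a_2y^\kappa+\dots),\ y(1-b_0x^\kappa-b_2y^\kappa+\dots)\big)
\end{equation}
without mixed terms. They showed that the return time to the complement of a neighbourhood of the origin has a regularly varying tail, with exponent $\beta=(a_2+b_2)/(\kappa b_2)$. From this they deduced mixing in infinite measure for $\frac12<\beta<1$, and for smaller $\beta$ if $f$ is locally the time-one map of a homogeneous vector field.

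These results rest on the leading terms of $f$ at the neutral point, which are used to follow the orbits through its neighbourhood. This leaves a basic question open. Are existence and mixing of the SRB measure consequences of almost hyperbolicity itself, or features of the local models?

We show that the answer depends on the dimension. On the two-torus, every $C^2$ almost Anosov diffeomorphism has a unique SRB measure, and this measure is mixing. The neutral points may be degenerate or flat, and the tails need not vary regularly. On the three-torus, even an infinite SRB measure may fail to exist.

\subsection{Set-up}

\begin{definition}\label{def:AA}
A diffeomorphism $f$ of a closed manifold $M$ is \emph{almost Anosov} if there are a finite invariant set $S$ and continuous families of closed cones $\cC^u,\cC^s$, of complementary dimensions and with nonempty interiors, such that $\cC^u_x\cap\cC^s_x=\{0\}$ for all $x\in M$ and the following hold.
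\begin{itemize}
\item[i)] $Df\,\cC^u\subset\cC^u$ and $Df^{-1}\cC^s\subset\cC^s$.
\item[ii)] There are continuous functions $N^u$ on $\cC^u$ and $N^s$ on $\cC^s$, positive on nonzero vectors and with $N^{u,s}(tv)=|t|N^{u,s}(v)$, such that for $x\notin S$ and $v\ne0$,
\[
N^u(Df\,v)>N^u(v)\ \text{ if } v\in\cC^u_x,\qquad N^s(Df^{-1}v)>N^s(v)\ \text{ if } v\in\cC^s_x.
\]
\end{itemize}
\end{definition}

On a surface, a cone is a double sector.

\begin{remark}
If $N^u$ and $N^s$ are the Riemannian norm, this is the definition of \cite{Hu00} with transversal cones, as in \cite{BT}, except that we do not prescribe $Df$ on $S$. If they are the lengths of the components in an invariant splitting, it includes the maps of \cite{HY95}. Maps whose stable and unstable directions become tangent, as in \cite{LM}, are not included.
\end{remark}

The next definition follows \cite{HY95,Hu00}. On $\bT^2$ the unstable leaves are provided by Lemma~\ref{lem:conj}, and in our example on $\bT^3$ they are planes.

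\begin{definition}\label{def:SRB}
An \emph{SRB measure} is a nonzero invariant Borel measure on $M\setminus S$ which is finite on compact subsets of $M\setminus S$ and has absolutely continuous conditional measures on local unstable leaves. Its total mass may be finite or infinite.
\end{definition}

\subsection{Main results}

We write $S_nv=\sum_{j<n}v\circ f^j$, and $C_c$ for the space of continuous functions with compact support in $\bT^2\setminus S$.

\begin{theorem}\label{thm:srb}
Every $C^2$ almost Anosov diffeomorphism of $\bT^2$ has an SRB measure $\mu$, unique up to a constant factor. It is conservative, ergodic and fully supported. For Lebesgue almost every $x$, and all $v,w\in C_c$ with $\int w\,d\mu\ne0$,
\begin{equation}\label{eq:hopf}
\lim_{n\to\infty}\frac{S_nv(x)}{S_nw(x)}=\frac{\int v\,d\mu}{\int w\,d\mu}.
\end{equation}
If $\mu$ is a probability measure, its basin has full Lebesgue measure.
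\end{theorem}

\begin{theorem}\label{thm:mix}
In the setting of Theorem~\ref{thm:srb}, there is a sequence $u_n>0$ with $u_{n+1}/u_n\to1$ such that for all $v,w\in C_c$,
\begin{equation}\label{eq:mix}
\lim_{n\to\infty}\frac1{u_n}\int v\cdot w\circ f^n\,d\mu=\int v\,d\mu\int w\,d\mu .
\end{equation}
If $\mu$ is a probability measure, then $u_n\to1$ and $\mu$ is mixing in the usual sense.
\end{theorem}

\begin{remark}
Property \eqref{eq:mix} is mixing in the sense of Krickeberg \cite{Kr}. The general theorems of \cite{MT,LT} obtain it from regular variation with $\beta>\frac12$, and that of \cite{Go} from regular variation together with a bound on the individual return probabilities. Theorem~\ref{thm:mix} needs no such input. In particular, it applies to almost Anosov maps of the form \eqref{eq:BT} for every $\beta$, with or without mixed terms. Remark~\ref{rem:un} relates $u_n$ to the return time tails in the Ces\`aro sense. We do not obtain error terms, so the expansions of \cite{BT} are more precise where they apply.
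\end{remark}

\begin{theorem}\label{thm:ex}
There is a $C^\infty$ almost Anosov diffeomorphism of $\bT^3$, with $S$ a single fixed point $p$, which has no SRB measure, finite or infinite. It has a continuous invariant splitting $E^u\oplus E^s$ with $\dim E^u=2$. In a suitable metric, $E^s$ is uniformly contracted and $\|(Df_x|E^u)^{-1}\|<1$ for every $x\ne p$.
\end{theorem}

\begin{remark}
The example has $Df_p|E^u=I$ and is the three-dimensional analogue of the maps in \cite{HY95}. Hu and Vaienti \cite{HV} observed that distortion can be unbounded near a neutral point in higher dimensions, and constructed invariant measures under additional hypotheses. Theorem~\ref{thm:ex} shows that, for diffeomorphisms, some additional hypothesis is necessary.
\end{remark}

\begin{remark}
The existence theorems of \cite{Le,AL} allow larger neutral sets, and \cite{Bu} treats general $C^\infty$ surface diffeomorphisms. They assume a nonzero exponent on a set of positive volume or leaf volume. This is not available here: if $\mu$ is infinite, \eqref{eq:hopf} shows that typical orbits spend almost all their time near $S$. Examples of a different nature without SRB probability measures, related to Viana's conjecture, appear in \cite{N26}.
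\end{remark}

\noindent The proofs are organised as follows.
\begin{enumerate}
\item Near a neutral point, we join successive points of an orbit by an unstable and a stable arc. The resulting staircase is monotone for a linear function, so it has bounded length. This replaces the disjointness of intervals in the argument of Denjoy and Schwartz \cite{Sc}, and gives bounded distortion (Section~\ref{sec:pass}).
\item We construct the SRB measure from a transfer operator for the first return map, in the manner of Walters \cite{Wa} (Section~\ref{sec:srb}).
\item The distortion estimate also shows that a passage of length $n+1$ is asymptotically no more likely than one of length $n$. For scalar renewal sequences, the link between such a condition and ratio limits goes back to Garsia, Orey and Rodemich \cite{GOR}. We prove the operator version that we need (Section~\ref{sec:mix}).
\item In dimension three, we arrange that the duration of a passage constrains the direction of exit, on ever finer scales. Iterates of the return map then compress most of the volume into a porous set (Section~\ref{sec:ex}). This way of excluding invariant measures is close to that of Avila and Bochi \cite{AB}.
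\end{enumerate}

\section{Passages near the neutral points}\label{sec:pass}

In Sections~\ref{sec:pass}--\ref{sec:mix}, $f$ is a $C^2$ almost Anosov diffeomorphism of $\bT^2$. Tangent spaces are identified with $\R^2$, and angles are taken between lines. The positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Each statement has a counterpart for $f^{-1}$, which we use freely.

\subsection{Stable and unstable leaves}

By Definition~\ref{def:AA} and compactness, every neighbourhood $U$ of $S$ has a constant $\Lambda_U>1$ such that
\begin{equation}\label{eq:growth}
|Df^nv|\ge c\,\Lambda_U^{\,k}|v|\quad\text{for } v\in\cC^u_x,\qquad k=\#\{0\le j<n:f^jx\notin U\}.
\end{equation}
By transversality, there are $\ve_0>0$ and $\vartheta<1$ such that every ball of radius $\ve_0$ has affine coordinates $(x_1,x_2)$, with uniformly bounded distortion, in which
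\begin{equation}\label{eq:coord}
\cC^u\subset\{|v_2|\le\vartheta|v_1|\},\qquad \cC^s\subset\{|v_1|\le\vartheta|v_2|\}.
\end{equation}
A \emph{$u$-curve} is an arc which is locally a Lipschitz graph over the $x_1$-axis and is tangent to $\cC^u$ almost everywhere. We define \emph{$s$-curves} similarly, and write $|\gamma|$ for length. The class of $u$-curves is preserved by $f$ and by uniform limits of graphs. The length of a short $u$-curve is comparable to the distance between its ends. We fix a smooth line field in $\cC^u$ and write $e(x)$ for a unit vector in it.

The conjugacy in the next lemma was obtained in \cite{Ve} under additional hypotheses.

\begin{lemma}\label{lem:conj}
There are a hyperbolic automorphism $A$ and a homeomorphism $h$ of $\bT^2$ with $f\circ h=h\circ A$. The images under $h$ of unstable and stable segments of $A$ are $u$-curves and $s$-curves respectively.
\end{lemma}

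\begin{proof}
Fix $x$ and a small $a>0$. Take a long $u$-curve centred at $f^{-n}x$. By \eqref{eq:growth}, its $n$-th image contains a graph over $[x_1-a,x_1+a]$ through $x$. A limit of these graphs is a $u$-curve $\gamma^u_x$ whose backward iterates are $u$-curves of length at most $Ca$. Define $\gamma^s_x$ likewise.

If $\ve_1$ is small, no $u$-curve $\gamma$ satisfies $|f^n\gamma|\le\ve_1$ for all $n\ge0$. Otherwise, Fatou's lemma and \eqref{eq:growth} give $d(f^ny,S)\to0$ for almost every $y\in\gamma$. The distance between the iterates of two such points is bounded below by \eqref{eq:growth}, and is at most $\ve_1$. This is impossible if $\ve_1$ is less than the smallest distance between points of $S$.

Suppose that the full orbits of $x$ and $y$ stay $\ve$-close, and let $z$ be the intersection point of $\gamma^u_x$ and $\gamma^s_y$. The forward orbit of $z$ stays $C\ve$-close to that of $y$, hence to that of $x$. By induction, the forward iterates of the arc from $x$ to $z$ have length at most $C\ve$. So $z=x$ if $\ve$ is small, and symmetrically $z=y$. Thus $f$ is expansive.

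Every expansive homeomorphism of $\bT^2$ is conjugate to a hyperbolic automorphism \cite{Hi,Lw}. This gives $h$. The backward iterates of the arc $h^{-1}\gamma^u_x$ are small, so it is a neighbourhood of $h^{-1}x$ in an unstable line. The stable case is the same.
\end{proof}

We call these images unstable and stable segments of $f$. We now replace $f$ by an iterate, so that $S$ consists of fixed points, $A$ has eigenvalues $\lambda>1$ and $\lambda^{-1}$, and $f$ has a fixed point outside $S$. We return to the original map at the end of each main proof.

\subsection{Comparison of derivatives}

\begin{lemma}\label{lem:norm}
If $d(x,y)\le\ve_0$ and $v\in\cC^u_y$ is a unit vector, then $|Df^n_xv|\asymp\|Df^n_x\|$ for all $n\ge0$. In particular,
\begin{equation}\label{eq:mult}
\|Df^{n+m}_x\|\asymp\|Df^n_x\|\,\|Df^m_{f^nx}\|\qquad(n,m\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Choose unit vectors $v^u\in\cC^u_x$ and $v^s$ with $Df^nv^s\in\cC^s$. Then $v^s\in\cC^s_x$ and $|Df^nv^s|\le C|Df^nv^u|$. The pair $(v^u,v^s)$ and its image are both uniformly transversal. Hence $\|Df^n_x\|\asymp|Df^nv^u|$. By \eqref{eq:coord}, the $v^u$-component of $v$ is bounded away from zero, which proves the first claim. For \eqref{eq:mult}, apply it to $v^u$ and to $Df^nv^u$.
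\end{proof}

\begin{lemma}\label{lem:comp}
Suppose that $d_j:=d(f^jx,f^jy)\le\ve_0$ for $0\le j\le n$. Let $v\in\cC^u_x$ and $v'\in\cC^u_y$ be unit vectors. Then
\[
\Big|\log\frac{|Df^n_xv|}{|Df^n_yv'|}\Big|+\angle(Df^n_xv,Df^n_yv')\le C\Big(\angle(v,v')+\sum_{j<n}d_j\Big).
\]
\end{lemma}

\begin{proof}
Put $v_j=Df^j_yv'$, $B_j=Df^{n-j}_{f^jx}$ and $z_j=B_jv_j$. Then $z_0=Df^n_xv'$, $z_n=Df^n_yv'$ and
\[
z_{j+1}-z_j=B_{j+1}(Df_{f^jy}-Df_{f^jx})v_j .
\]
By Lemma~\ref{lem:norm}, both $|z_j|$ and $|z_{j+1}|$ are comparable to $\|B_{j+1}\||v_j|$. Since $Df$ is Lipschitz,
\[
|z_{j+1}-z_j|\le Cd_j\min\{|z_j|,|z_{j+1}|\}.
\]
So the direction and the logarithm of the length change by at most $Cd_j$ at this step. For the same reason, they differ by at most $C\angle(v,v')$ between $B_0v$ and $z_0=B_0v'$.
\end{proof}

\subsection{The staircase estimate}

Put
\[
t^+_n(x)=\|Df^{-n}_{f^nx}\|^{-1},\qquad t^-_n(x)=\|Df^n_{f^{-n}x}\|^{-1}.
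\]
By Lemma~\ref{lem:norm}, these are, up to constants, the contraction factors of stable vectors in forward time and of unstable vectors in backward time. The following is the central estimate of the paper.

\begin{prop}\label{prop:sum}
The series $\sum_nt^+_n$ and $\sum_nt^-_n$ converge uniformly on every compact set $K\subset\bT^2\setminus S$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $t_n=t_n^-$. Near $p\in S$, the conjugacy gives continuous coordinates in which $p=(0,0)$ and $f(\xi,\eta)=(\lambda\xi,\eta/\lambda)$. Let $Q_p=\{|\xi|,|\eta|\le\alpha\}$. We take $\alpha$ so small that the larger boxes $\{|\xi|,|\eta|\le\lambda^2\alpha\}$ are disjoint from each other and from $K$, and have diameter less than $\ve_0$.

\medskip\noindent{\bf One passage:}
Let $z_j=(\xi_j,\eta_j)$ be an orbit with $z_0,\dots,z_{n-1}\in Q_p$ and $z_n\notin Q_p$. For $0\le j\le n$, let $\gamma_j$ be the unstable segment from $z_j$ to $(\lambda\xi_j,\eta_j)$. Let $\sigma_j$ be the stable segment from there to $z_{j+1}$. Note that $\gamma_j=f^j\gamma_0$.

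The signs of $\xi_j$ and $\eta_j$ do not depend on $j$. In the coordinates \eqref{eq:coord}, $x_1$ is strictly monotone along every unstable segment of the larger box, and by connectedness the sense is the same for all of them. The same holds for $x_2$ and the stable segments. So we can choose signs such that $L=\pm x_1\pm x_2$ increases along every $\gamma_j$ and every $\sigma_j$. As $\vartheta<1$, it increases by at least $c$ per unit length. Thus
\[
|\gamma_j|\le C\big(L(z_{j+1})-L(z_j)\big).
\]
Summing between the first and the last relevant index, we obtain
\begin{equation}\label{eq:stair}
\sum_{j\le n}|\gamma_j|\le C,\qquad \sum_{j\le n:\ d(z_j,p)\le r}|\gamma_j|\le Cr\quad(r>0).
\end{equation}
The first bound allows us to apply Lemma~\ref{lem:comp} along $\gamma_j$, which gives $|\gamma_n|\asymp\|Df^{n-j}_{z_j}\||\gamma_j|$. Also $|\gamma_n|\asymp1$, because $|\xi_n|>\alpha$. Hence $t_{n-j}(z_n)\asymp|\gamma_j|$, and \eqref{eq:stair} holds with $t_{n-j}(z_n)$ in place of $|\gamma_j|$.

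\medskip\noindent{\bf All passages:}
Let $x\in K$, and let $0=n_0<n_1<\dots$ be the finite or infinite list of times with $f^{-n}x\notin\bigcup_pQ_p$. By \eqref{eq:growth}, $t_{n_k}(x)$ decays exponentially in $k$. We apply the previous step to the stay in a box that follows $n_k$, truncating it if it is infinite. With \eqref{eq:mult}, this gives for small $r$
\[
\sum_nt_n(x)\le C,\qquad \sum_{n:\ d(f^{-n}x,S)\le r}t_n(x)\le Cr .
\]
Since $t_n\le Ct_j$ for $j\le n$, the first bound implies $t_n(x)\le C/n$. Let $U$ be the $r$-neighbourhood of $S$. If $n\ge m$ is the $k$-th time with $f^{-n}x\notin U$, then $t_n(x)\le C\min\{1/m,\Lambda_U^{1-k}\}$. Therefore
\[
\sum_{n\ge m}t_n(x)\le Cr+C\sum_{k\ge0}\min\{1/m,\Lambda_U^{-k}\}.
\]
Let $m\to\infty$ and then $r\to0$.
\end{proof}

\begin{lemma}\label{lem:cons}
Let $K\subset\bT^2\setminus S$ be compact.
\begin{itemize}
\item[(a)] If $\gamma$ is a $u$-curve and $f^n\gamma\subset K$, then $\sum_{j=0}^n|f^j\gamma|\le C|f^n\gamma|$.
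\item[(b)] There is a sequence $\delta_m\to0$ such that $\sum_{j\ge m}|f^j\sigma|\le\delta_m|\sigma|$ for every stable segment $\sigma\subset K$.
\item[(c)] Let $y,y'$ lie on a stable segment in $K$ of bounded length, and let $v\in\cC^u_y$, $v'\in\cC^u_{y'}$ be unit vectors. Then, uniformly in these data,
\[
\angle(Df^nv,Df^nv')\to0,\qquad \log\frac{|Df^nv|}{|Df^nv'|}\ \text{ converges.}
\]
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow by integrating Proposition~\ref{prop:sum}. For (c), fix a large $m$. By (b) and Lemma~\ref{lem:comp}, the images of $e(f^my)$ and $e(f^my')$ under $Df^{n-m}$ make an angle at most $C\delta_m$. By Lemma~\ref{lem:norm}, the image of $\cC^u_{f^my}$ under $B=Df^{n-m}_{f^my}$ has opening at most
\[
C|\det B|\,\|B\|^{-2}\le Ct^+_{n-m}(f^my)\le C_mt^+_n(y).
\]
This tends to zero uniformly, and the same holds for $y'$. The first claim follows. Lemma~\ref{lem:comp}, applied from a large time onwards, now shows that the logarithms are uniformly Cauchy.
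\end{proof}

\section{The SRB measure: proof of Theorem~\ref{thm:srb}}\label{sec:srb}

\subsection{Coding and weights}

By \cite{AW}, $A$ has a Markov partition into parallelograms whose sides lie on the stable and unstable lines of any given fixed point. We choose this point outside $h^{-1}S$, refine the partition and map it by $h$. We obtain a Markov partition $\{P_a\}_{a\in\cA\cup S}$ for $f$ of small diameter, where $p\in S$ is interior to $P_p$ and $f(P_p)\cap P_{p'}=\emptyset$ for distinct $p,p'\in S$. Let $(\Sigma,\sigma)$ be the associated mixing subshift of finite type, and $\pi:\Sigma\to\bT^2$ the coding map. Put
\[
Y=\bigcup_{a\in\cA}P_a,\qquad Y^\circ=\bT^2\setminus\bigcup_{p\in S}P_p\subset Y.
\]
Every point outside $S$ has a forward or backward iterate in the open set $Y^\circ$. Hence every compact subset of $\bT^2\setminus S$ is covered by finitely many iterates of $Y^\circ$.

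Let $X$ be the compact space of one-sided admissible sequences $\omega$ with $\omega_0\in\cA$, and let $\vf$ be the first return time of the shift to $X$. A \emph{word} is a finite admissible string $\w$ starting in $\cA$, and $[\w]\subset X$ is its cylinder. Each word is a unique concatenation of \emph{excursions} $ap^k$, where $a\in\cA$, $p\in S$ and $k\ge0$. Only admissible concatenations are considered below.

Each $\omega\in X$ determines a stable segment crossing $P_{\omega_0}$. Let $P_\w$ be the union of these segments over $\omega\in[\w]$. Fix an unstable segment $\Gamma_a$ crossing $P_a$ for each $a\in\cA$, and let $x(\omega)$ be the point where the segment of $\omega$ meets $\Gamma_{\omega_0}$. For a word $\w$ of length $n$, define
\[
q(\w,\omega)=\lim_{N\to\infty}\frac{|Df^Ne(x(\omega))|}{|Df^{N+n}e(x(\w\omega))|}.
\]
The limit exists by Lemma~\ref{lem:cons}(c), because $x(\omega)$ and $f^nx(\w\omega)$ lie on one stable segment of $P_{\omega_0}$.

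\begin{lemma}\label{lem:q}
The weights have the following properties.
\begin{itemize}
\item[(Q1)] $q(\w\w',\omega)=q(\w,\w'\omega)\,q(\w',\omega)$.
\item[(Q2)] There is a sequence $\ve_m\to0$ such that $q(\w,\omega)\le e^{\ve_m}q(\w,\omega')$ for all $\w$, whenever $\omega$ and $\omega'$ share their first $m\ge1$ symbols.
\item[(Q3)] $q(\w,\omega)\asymp\|Df^{|\w|}_y\|^{-1}$ for all $y\in P_{\w\omega_0}$. A $u$-curve in $P_{\w_0}$ meets $P_{\w\omega_0}$ in length at most $Cq(\w,\omega)$. An unstable segment crossing $P_{\w_0}$ meets it in length at least $cq(\w,\omega)$.
\item[(Q4)] $\displaystyle\limsup_{k\to\infty}\ \sup_{a,p,\omega}\ \frac{q(ap^{k+1},\omega)}{q(ap^k,\omega)}\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(Q1) is immediate. For (Q2), let $n=|\w|$ and write
\[
q(\w,\omega)=J/|Df^ne(x(\w\omega))|.
\]
Here $J$ is the limit ratio from Lemma~\ref{lem:cons}(c) for $e(x(\omega))$ and the unit vector along $Df^ne(x(\w\omega))$. As a uniform limit, $\log J$ is a bounded and uniformly continuous function of these two vectors and their base points.

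Let $\gamma\subset\Gamma_{\w_0}$ be the arc from $x(\w\omega)$ to $x(\w\omega')$. Then $f^n\gamma$ is an unstable segment in $P_{\omega_0\dots\omega_{m-1}}$, so its length tends to zero with $m$, uniformly. By Lemma~\ref{lem:cons}(a) and Lemma~\ref{lem:comp}, the vectors $Df^ne$ at the two ends of $\gamma$ differ by at most $C|f^n\gamma|$ in direction and in logarithmic length. This proves (Q2).

A point $y\in P_{\w\omega_0}$ lies on the stable segment of some $x(\w\omega')$ with $\omega_0'=\omega_0$. So the first claim in (Q3) follows from Lemmas~\ref{lem:comp} and \ref{lem:cons}(b), together with (Q2). A $u$-curve in $P_{\w_0}$ meets each stable segment of this rectangle at most once. Its intersection with $P_{\w\omega_0}$ is therefore an arc, and $f^n$ maps this arc to a $u$-curve in $P_{\omega_0}$. The image has length at most $C$, and at least $c$ if it crosses $P_{\omega_0}$. This proves (Q3).

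For (Q4), put $y_k=x(ap^k\omega)$. Then $y_k\to y:=x(ap^\infty)$, uniformly in $\omega$. Let $v_m$ be the unit vector along $Df^me(y)$. The points $y$ and $fy$ lie on one branch of the stable leaf of $p$. So $\angle(v_m,v_{m+1})\to0$ by Lemma~\ref{lem:cons}(c). Every limit of $v_m$ is thus an eigenvector of $Df_p$ in $\cC^u_p$, and \eqref{eq:growth} gives $\liminf|Df\,v_m|\ge1$. Now
\[
\frac{q(ap^{k+1},\omega)}{q(ap^k,\omega)}=\lim_{N\to\infty}\frac{|Df^Ne(y_k)|}{|Df^{N+1}e(y_{k+1})|}.
\]
The points $fy_k$ and $f^2y_{k+1}$ lie on one stable segment of $P_p$. The arc between them converges to the arc from $fy$ to $f^2y$, so it stays away from $S$ for large $k$. Split the numerator at time $m$ and the denominator at time $m+1$. As $k\to\infty$, the ratio of the initial factors tends to $|Df\,v_m|^{-1}$. The remaining factors are compared by Lemmas~\ref{lem:comp} and \ref{lem:cons}(b). Hence the upper limit in (Q4) is at most the maximum over $a,p$ of
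\[
|Df\,v_m|^{-1}\exp\big(C\delta_{m-1}+C\angle(v_m,v_{m+1})\big).
\]
Let $m\to\infty$.
\end{proof}

\subsection{The transfer operator}

For $v\in C(X)$, set
\[
R_nv(\omega)=\sum_{\w\text{ excursion},\ |\w|=n}q(\w,\omega)v(\w\omega),\qquad R=\sum_{n\ge1}R_n .
\]
Only countably many sequences in $X$ return to $X$ finitely often. So for each $k$ the rectangles $P_{\w b}$, where $b\in\cA$ and $\w$ consists of $k$ excursions, tile each $\Gamma_a$ up to a countable set. By (Q3), the series for $R$ converges in norm and $\max R^k1\asymp1$. By (Q2), the functions $R^k1$ are equicontinuous and their integrals against any fixed fully supported probability measure are bounded below. A subsequence of their Ces\`aro averages therefore converges to some nonzero $\psi\ge0$ with $R\psi=\psi$.

For every $\omega$, the points $\w\omega$ are dense in $X$. A zero of $\psi$ would force $\psi$ to vanish at all these points, so $\psi>0$. We replace $q(\w,\omega)$ by $q(\w,\omega)\psi(\w\omega)/\psi(\omega)$. This preserves (Q1)--(Q4), and now $R1=1$.

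Let $\nu$ be a probability measure on $X$ with $R^*\nu=\nu$. For $v\in C(X)$, the functions $R^kv$ are equicontinuous. Continuous $R$-invariant functions are constant, by the maximum principle and the density of the points $\w\omega$. So the Ces\`aro averages of $R^kv$ converge uniformly to $\int v\,d\nu$. It follows that $\nu$ is unique, and that it is invariant and ergodic for the first return map. For words $\w,\w'$,
\begin{equation}\label{eq:gibbs}
\nu[\w\w']=\int_{[\w']}q(\w,\omega)\,d\nu(\omega).
\end{equation}
Hence $\nu$ has full support, and $\nu[\w b]\asymp q(\w,\omega)$ for $b\in\cA$ and $\omega\in[b]$. Comparing this with (Q3), we get two consequences.
\begin{itemize}
\item[(L1)] On every unstable segment crossing $P_a$, the measure corresponding to $\nu|_{[a]}$ is equivalent to length, with density bounded above and below.
\item[(L2)] The stable segments of a $\nu$-null set of sequences meet every $u$-curve in $P_a$ in a set of zero length.
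\end{itemize}

\begin{proofof}{Theorem~\ref{thm:srb}}
{\bf Existence:}
Let $\hat\nu$ be the natural extension of $\nu$ to $\Sigma_Y=\{\omega\in\Sigma:\omega_0\in\cA\}$. By \eqref{eq:gibbs} and (Q2), its restriction to $\{\omega_0=a\}$ is equivalent to the product of its past and future marginals. By (L1), $\pi_*\hat\nu$ has absolutely continuous conditional measures on unstable segments. Put
\[
\hat\mu=\sum_{n\ge0}\sigma^n_*\big(\hat\nu|_{\{\vf>n\}}\big),\qquad \mu=\pi_*\hat\mu .
\]
Then $\mu$ is invariant, conservative, ergodic and fully supported, and $\mu(S)=0$. Since $\mu(Y^\circ)\le1$, it is finite on compact subsets of $\bT^2\setminus S$. So $\mu$ is an SRB measure.

\medskip\noindent{\bf Typical points:}
Fix $w_0\in C_c$ with $w_0\ge1_Y$. Let $G$ be the invariant set of points $x$ such that $S_nw_0(x)\to\infty$ and \eqref{eq:hopf} holds for $w=w_0$ and all $v\in C_c$. It has full $\mu$-measure, by Hopf's ratio ergodic theorem \cite[Section 2.2]{Aa}.

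The set $G$ is a union of stable leaves. Indeed, let $x\in G$ and let $y$ lie on its stable leaf. Then $v(f^jx)-v(f^jy)\to0$. For large $j$ this difference vanishes unless $f^jx$ lies in a fixed compact subset of $\bT^2\setminus S$, and there are $O(S_nw_0(x))$ such times $j<n$. So $S_nv(x)-S_nv(y)=o(S_nw_0(x))$, and $y\in G$.

By (L2), $G$ has full length in every $u-$curve contained in some $P_a$, $a\in\cA$. Fubini's theorem for the integral curves of $e$ shows that $G$ has full area in $Y$. By invariance, $G$ has full area in $\bT^2$, and full length in every unstable leaf. This proves \eqref{eq:hopf}. If $\mu$ is finite, the same argument applies to the set of Birkhoff generic points.

\medskip\noindent{\bf Uniqueness:}
Any SRB measure $\mu'$ is carried by $G$. So almost every orbit returns infinitely often to a set of finite $\mu'$-measure, and $\mu'$ is conservative. Hopf's theorem for $\mu'$ gives
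\[
\int v\,d\mu'=\frac{\int v\,d\mu}{\int w_0\,d\mu}\int w_0\,d\mu'\qquad(v\in C_c).
\]
Thus $\mu'$ is a multiple of $\mu$.

Finally, suppose that we have worked with the $k$-th iterate of the original map $f$. By uniqueness, $f_*\mu=c\mu$ with $c^k=1$, so $\mu$ is $f$-invariant. The limit statements for $f$ follow by applying those for $f^k$ to $S_kv$ and $S_kw$. The other assertions pass directly from $f^k$ to $f$.
\end{proofof}

\section{Mixing: proof of Theorem~\ref{thm:mix}}\label{sec:mix}

Let $T_0=I$ and $T_nv(\omega)=\sum_{|\w|=n}q(\w,\omega)v(\w\omega)$, where the sum runs over all words of length $n$. Splitting off the last or the first excursion gives the renewal equations of \cite{Sa},
\begin{equation}\label{eq:renew}
T_n=\sum_{j=1}^nR_jT_{n-j}=\sum_{j=1}^nT_{n-j}R_j .
\end{equation}
On nonnegative functions, we also have $T_{n+j}\ge T_jT_n$ and $\sum_nT_n=\sum_kR^k$. Put
\[
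u_n=\int T_n1\,d\nu=\hat\mu(\Sigma_Y\cap\sigma^{-n}\Sigma_Y).
\]
Fix $n_0$ such that any two symbols can be joined in exactly $n$ steps whenever $n\ge n_0$. Then $u_n>0$ for $n\ge n_0$.

\begin{prop}\label{prop:ratio}
We have $u_{n+1}/u_n\to1$, and $u_n^{-1}T_nv\to\int v\,d\nu$ uniformly for every $v\in C(X)$.
\end{prop}

\begin{proof}
By linearity we may assume $v>0$. Put $g_n=T_nv$ and $M_n=\max g_n$. After enlarging $\ve_m$, property (Q2) gives
\begin{equation}\label{eq:equi}
g_n(\omega)\le e^{\ve_m}g_n(\omega')\quad\text{if $\omega,\omega'$ share their first $m\ge1$ symbols.}
\end{equation}
The sequences $ap^j\omega$ and $ap^{j-1}\omega$ share $j$ symbols. So by (Q4), for every $\ve>0$ and all sufficiently large $K$,
\begin{equation}\label{eq:mono}
R_{j+1}g_n\le(1+\ve)R_jg_n\qquad(j\ge K,\ n\ge0).
\end{equation}

\noindent{\bf Compactness:}
Take $\ve=1$ and $K\ge3$ in \eqref{eq:mono}, and put $M_n^*=\max_{0\le i<K}M_{n-i}$. By \eqref{eq:renew},
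\[
g_{n+1}\le\sum_{j\le K}R_jg_{n+1-j}+2g_n\le3M^*_n ,
\]
so $M^*_{n+1}\le3M^*_n$. For $j\ge n_0$, \eqref{eq:equi} gives $g_{n+j}\ge T_jg_n\ge c_jM_n$. Hence $\min g_{n+n_0}\ge cM_n^*\ge c'M^*_{n+n_0+1}$. For large $n$ we therefore have
\[
\min g_n\ge c\max\{M_{n-1},M_n,M_{n+1}\}.
\]
By the Arzel\`a--Ascoli theorem, every sequence $n_k\to\infty$ has a subsequence along which $g_{n_k+i}/M_{n_k}$ converges uniformly, for each $i\in\Z$, to a positive function $G_i$. We call $(G_i)$ a \emph{limit family}.

\medskip\noindent{\bf The limit equation:}
Every limit family satisfies
\begin{equation}\label{eq:limit}
G_i=\sum_{j\ge1}R_jG_{i-j}.
\end{equation}
To see this, let $D_i$ be the left side minus the right side. Then $D_i\ge0$ by \eqref{eq:renew}, and $D_i$ is continuous by (Q2) and \eqref{eq:equi}. From \eqref{eq:mono} we get
\[
g_{n+1}-\sum_{j\le K+1}R_jg_{n+1-j}\le(1+\ve)\Big(g_n-\sum_{j\le K}R_jg_{n-j}\Big).
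\]
Passing to the limit family, and letting $K\to\infty$ and $\ve\to0$, we find $D_{i+1}\le D_i$. Iterating the identity $G_i=D_i+\sum_jR_jG_{i-j}$ now gives
\[
G_i\ge\sum_{n\ge0}T_nD_{i-n}\ge\sum_{n\ge0}T_nD_i=\sum_{k\ge0}R^kD_i .
\]
Every term of the last sum has integral $\int D_i\,d\nu$, so this integral is zero. Since $\nu$ has full support, $D_i=0$.

\medskip\noindent{\bf Ratios:}
Let $\kappa=\limsup_n\max(g_{n+1}/g_n)$. Choose a limit family along a sequence $n_k$ realising this upper limit. The functions $E_i=\kappa G_i-G_{i+1}$ are nonnegative and satisfy \eqref{eq:limit}, and $E_0(\omega^*)=0$ for some $\omega^*$. Since $E_0\ge T_nE_{-n}$, the function $E_{-n}$ vanishes at every point $\w\omega^*$ with $|\w|=n$. These points meet every cylinder of length $n-n_0$. By \eqref{eq:equi}, $G_{1-n}/G_{-n}\to\kappa$ uniformly as $n\to\infty$.

Replace $n_k$ by $n_k-m_k$, where $m_k\to\infty$ slowly. We obtain a limit family with $G_{i+1}=\kappa G_i$ for all $i$. Integrating \eqref{eq:limit} gives $\int G_0\,d\nu=\int\kappa^{-\vf}G_0\,d\nu$, so $\kappa=1$. The same argument applies to $\liminf_n\min(g_{n+1}/g_n)$. Hence $g_{n+1}/g_n\to1$ uniformly.

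Every limit family is thus independent of $i$. By \eqref{eq:limit} it is $R$-invariant, and therefore constant. Writing $a_n(v)=\int T_nv\,d\nu$, we have shown that $T_nv/a_n(v)\to1$ uniformly and that $a_{n+1}(v)/a_n(v)\to1$. In particular, $u_{n+1}/u_n\to1$.

\medskip\noindent{\bf The constant:}
The functionals $a_n/u_n$ are probability measures on $X$. Let $\nu'$ be a limit point. By linearity, $a_n(v')-a_{n-j}(v')=o(u_n)$ for every $v'\in C(X)$ and every fixed $j$. For $v\ge0$, \eqref{eq:renew} gives $a_n(v)\ge\sum_{j\le K}a_{n-j}(R_jv)$. Hence $\nu'(v)\ge\nu'(Rv)$. Applying this to $\max v-v$ as well gives equality. So $\nu'=\nu$, and $a_n(v)/u_n\to\int v\,d\nu$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:mix}}
Let $B,B'\subset\Sigma_Y$ be two-sided cylinders whose first symbols belong to $\cA$. They are shifts of one-sided cylinders, so Proposition~\ref{prop:ratio} gives
\[
u_n^{-1}\hat\mu(B\cap\sigma^{-n}B')\to\hat\nu(B)\hat\nu(B').
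\]
The left side defines a probability measure on $\Sigma_Y\times\Sigma_Y$. Up to a $\hat\nu\times\hat\nu$-null set, every open set is a countable disjoint union of products $B\times B'$ of this kind. So these measures converge weakly to $\hat\nu\times\hat\nu$. This proves \eqref{eq:mix} for $v,w$ supported in $Y^\circ$.

By a partition of unity, every function in $C_c$ is a finite sum of iterates of such functions. Since $u_{n+j}/u_n\to1$, \eqref{eq:mix} holds in general. To pass from $f^k$ to $f$, apply it to $w\circ f^j$ for $0\le j<k$, and use the sequence $u_{\lfloor n/k\rfloor}$, with finitely many terms changed if necessary.

If $\mu$ is a probability measure, take $0\le v=w\le1$ with integral close to $1$. This gives $u_n\to1$. Mixing follows, since $C_c$ is dense in $L^2(\mu)$.
\end{proofof}

\begin{remark}\label{rem:un}
In the notation of Section~\ref{sec:srb}, $\mu$ has total mass $\int\vf\,d\nu$. By (L1), it is finite exactly when $\vf$ is integrable with respect to length on $\bigcup_a\Gamma_a$.

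Decomposing according to the last visit to $X$ gives $\sum_{j=0}^n\int_{\{\vf>n-j\}}T_j1\,d\nu=1$. Together with Proposition~\ref{prop:ratio}, this yields
\[
\Big(\sum_nu_nz^n\Big)\Big(\sum_n\nu(\vf>n)z^n\Big)\sim\frac1{1-z}\qquad(z\uparrow1).
\]
If $\nu(\vf>n)\sim\ell(n)n^{-\beta}$ with $0\le\beta<1$ and $\ell$ slowly varying, Karamata's theorem gives $\sum_{j\le n}u_j\sim n^\beta/\big(\Gamma(1+\beta)\Gamma(1-\beta)\ell(n)\big)$.
\end{remark}

\section{Dimension three: proof of Theorem~\ref{thm:ex}}\label{sec:ex}

This section does not use the results or the notation of Sections~\ref{sec:pass}--\ref{sec:mix}.

\subsection{A family of diffeomorphisms}

Let $A$ be the automorphism of $\bT^3$ given by the companion matrix of $t^3-5t^2+6t-1$. Its eigenvalues satisfy $\frac16<\lambda<1<\lambda_1<\lambda_2$ and $\tau:=\log\lambda_1<\frac12$. Choose linear coordinates $(z,s)\in\R^2\times\R$ in which $A$ is diagonal and $A(z,s)=(A^uz,\lambda s)$. We write $\theta$ for the polar angle of $z$.

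The \emph{leaves} are the planes $s=\text{const}$. They are dense, since the polynomial is irreducible. Areas and discs $\Delta(y,a)$ are always taken inside leaves. All maps below equal $A$ outside a small neighbourhood of $0$, and inside it they multiply $s$ by $\lambda$. So they permute the leaves.

First replace $A^uz$ by $\exp\big((1-\chi)\log A^u+\chi\tau I\big)z$. Here $\chi(z,s)$ is a logarithmic cut-off function, equal to $1$ near $0$, with $|z||\nabla\chi|$ small. The resulting diffeomorphism $f_*$ expands the leaves uniformly. After rescaling, we may assume that $f_*(z,s)=(e^\tau z,\lambda s)$ on $Z=\{|z|,|s|\le10\}$, and that $\{|z|,|s|\le100\}$ is embedded in the torus.

A smooth function $\rho$ on $\{|z|\le4\}$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\rho\ge0,\qquad \partial_r\rho\ge0,\qquad (\partial_\theta\rho)^2\le2\rho\,|z|\partial_r\rho ,
\end{equation}
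where $\partial_r$ is the radial derivative. By the Cauchy--Schwarz inequality, sums of admissible functions are admissible.

Let $\psi$ be a smooth nonincreasing function, equal to $1$ exactly on $[0,1]$ and to $0$ on $[2,\infty)$. For admissible $\rho$ with $\|\rho\|_{C^2}\le\ve_*$, where $\ve_*$ is a small constant, put
\[
\varrho(z,s)=\tau\big(1-\psi(2|z|)\psi(|s|)\big)+\psi(|z|/2)\psi(|s|/2)\rho(z).
\]
Define $f_\rho(z,s)=(e^{\varrho(z,s)}z,\lambda s)$ on $Z$, and $f_\rho=f_*$ elsewhere. This is a $C^\infty$ diffeomorphism.

\begin{lemma}\label{lem:family}
The map $f_\rho$ contracts no vector tangent to a leaf, and it strictly expands all nonzero such vectors except at points where $\varrho=0$. If $\rho$ vanishes exactly at $0$, then $f_\rho$ is almost Anosov with $S=\{0\}$ and has the splitting described in Theorem~\ref{thm:ex}.
\end{lemma}

\begin{proof}
Outside $Z'=\{|z|,|s|\le2\}$, the map is $C^1$-close to $f_*$ and expands the leaves uniformly. On $Z'$, the function $\varrho(\cdot,s)$ satisfies \eqref{eq:adm}, and $\varrho<\frac12$. In the polar frame, the derivative along the leaf is $e^\varrho D$, where
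\[
D=\begin{pmatrix}1+|z|\partial_r\varrho&\partial_\theta\varrho\\0&1\end{pmatrix}.
\]
By \eqref{eq:adm}, $\langle Dv,v\rangle\ge(1-\varrho/2)|v|^2$. Since $e^\varrho(1-\varrho/2)>1$ for $0<\varrho\le1$, the first claim follows.

If $\rho$ vanishes only at $0$, expansion fails only on $\{z=0,|s|\le1\}$. Multiply the leaf metric by a smooth function close to $1$ which equals $e^{-\ve s^2}$ on $Z$, with $\ve>0$ small. This weight increases along orbits in $Z'$, strictly so if $s\ne0$. In the new metric, expansion is therefore strict at every point except $0$.

Since $f_\rho^*ds=\lambda\,ds$, the tangent bundle $E^u$ of the leaves dominates the quotient bundle. It thus has a continuous invariant complement $E^s$. Let $N^u(v)$ be the new length of the $E^u$-component of $v$, and let $N^s(v)=|ds(v)|$. The cones $\{N^s\le N^u/2\}$ and $\{N^u\le N^s/2\}$ satisfy Definition~\ref{def:AA}.
\end{proof}

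For $|z|\le10$ and $|s|\le1$ we have $f_\rho(z,s)=(g(z),\lambda s)$, where $g(z)=e^{\varrho(z,0)}z$. The map $g$ preserves every ray. It acts there with derivative at least $1$ and with uniformly bounded second derivative. The intervals $[|g^jz|,|g^{j+1}z|]$ have disjoint interiors. So the classical Denjoy estimate bounds the distortion of the iterates of $g$ on them, uniformly in $\rho$, as long as they stay in $[0,3]$.

Let $B=\{|z|,|s|\le1\}$ and $Y=\bT^3\setminus B$, and let $F$ be the first return map of $f_\rho$ to $Y$. An orbit enters $B$ at a point $(z,s)$ with $\lambda<|s|\le1$. It then makes a \emph{passage} with \emph{entry} $z$ and \emph{duration}
\[
n(z)=\min\{n:|g^nz|>1\}.
\]
The exit point has the same angle $\theta$ as the entry. Its $s$-coordinate satisfies $\lambda^{n+1}<|s|\le\lambda^n$, so the duration is a function $n[s]$ of this coordinate.

For a Borel set $E$, let $\|E\|=\sup_y\operatorname{area}(E\cap\Delta(y,1))$.

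\subsection{Maps with a neutral disc}

For $0<r<\frac12$, call $\rho$ \emph{$r$-degenerate} if it is admissible, $\|\rho\|_{C^2}<\ve_*$, it vanishes exactly on $\{|z|\le r\}$, and it depends only on $|z|$ on a neighbourhood of this disc. The box $B_r=\{|z|\le r,|s|\le1\}$ and its interior $B_r^\circ$ are then forward invariant.

\begin{lemma}\label{lem:escape}
Let $\tilde\rho$ be $r$-degenerate and $\ve>0$. There is $N$ such that, for every $f$ sufficiently $C^0$-close to $f_{\tilde\rho}$, the set $E_f$ of points not entering $B^\circ_r$ within $N$ iterates of $f$ satisfies $\|E_f\|\le\ve$.
\end{lemma}

\begin{proof}
Write $f=f_{\tilde\rho}$, and let $E$ be the compact set of points which never enter $B_r^\circ$. We first show that $E$ has zero area in every leaf. Choose $r_1\in(r,\frac12)$ such that $\tilde\rho$ is radial on a neighbourhood of $\{|z|\le r_1\}$, and put $\Omega=\{|z|\le r_1,|s|\le1\}$. For small $a$ and every $y\notin\Omega$, the disc $\Delta(y,a)$ avoids $B_r$ and is uniformly contracted by $f^{-1}$.

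The leaf Jacobian of $f^{-n}$ has uniformly bounded distortion on these discs. Indeed, the diameter of $f^{-j}\Delta(y,a)$ decays exponentially in the number of previous times at which the backward orbit of $y$ was outside $\Omega$. So these times contribute a bounded amount. During a maximal run of times in $\Omega$, the Jacobian depends only on $|z|$. The range of $|z|$ at the start of the run is an interval $I$ covered by boundedly many fundamental domains next to $r_1$. By the Denjoy estimate, the backward images of $I$ have total length at most $C|I|$. The contributions of the runs are therefore summable too.

A point of $E$ either lands on $\{|z|=r,|s|\le1\}$ or is outside $\Omega$ infinitely often. The first case has zero area in every leaf. If $E$ contained a disc, that disc would contain a point of the second kind. The inradius of its images about this orbit never decreases, and it grows by a definite amount at each time outside $\Omega$. So $E$ would contain arbitrarily large discs, contrary to the density of the leaves. By compactness, there are $N_0$ and $c>0$ such that a proportion at least $c$ of every disc of radius $a/2$ enters $B_r^\circ$ within $N_0$ iterates.

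Fix a unit disc $W$, let $W'$ be the concentric disc of radius $1+a$, and put $E_n=\{x\in W\cap E:f^nx\notin\Omega\}$. Take a maximal $a$-separated subset of $f^nE_n$ in its leaf. The discs of radius $a$ about its points cover $f^nE_n$, and those of radius $a/2$ are disjoint. By bounded distortion,
\[
\operatorname{area}(E_n)\le C\operatorname{area}\{x\in W':\ x\text{ first enters $B_r^\circ$ at a time in }(n,n+N_0]\}.
\]
The right side is summable in $n$. By the Borel--Cantelli lemma, almost no point of $W\cap E$ is outside $\Omega$ infinitely often. Hence $\operatorname{area}(W\cap E)=0$.

For a compact set $E'$, the area of $E'\cap\Delta(y,1)$ is upper semicontinuous in $y$. So Dini's theorem gives a compact neighbourhood $E'$ of $E$ with $\|E'\|\le\ve$. By compactness, all points outside the interior of $E'$ enter $B_r^\circ$ within some time $N$. This persists under $C^0$-small perturbations.
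\end{proof}

\subsection{The inductive step}

\begin{prop}\label{prop:step}
Let $\tilde\rho$ be $r$-degenerate and $0<\ve<1$. There are an $r'$-degenerate function $\tilde\rho'$ with $r'\le r/2$ and a number $\ve'>0$ with the following properties. The difference $\tilde\rho'-\tilde\rho$ is admissible, and can be taken arbitrarily small in $C^\infty$. For every admissible $\rho$ with $\|\rho\|_{C^2}\le\ve_*$ and $0\le\rho-\tilde\rho'\le\ve'$, there are an integer $N$ and Borel sets $G,T\subset Y$ such that, for $f_\rho$,
\[
\|Y\setminus G\|\le\ve,\qquad F^NG\subset T,
\]
and $T$ occupies at most half the area of every disc of radius $\ve$.
\end{prop}

\begin{proof}
Let $N$ be given by Lemma~\ref{lem:escape} for $\ve/2$. We choose four parameters, in this order: a small $\delta<r/4$, a large integer $m$, a large $K$, and a small $\eta>0$.

Take a smooth function $\Psi:\R\to\R$ with
\[
\Psi(y+1)=\Psi(y)+1,\qquad \Psi'\ge\tfrac1{10},\qquad \Psi(y)=\tfrac y{10}\ \text{ on }[0,1-\delta].
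\]
The function $H(y,t)=t+\Psi(y-t)$ has period $1$ in $t$, and $|H(y,t)-y|\le1$. Its graph is a spiral ramp, whose height modulo $1$ is close to $t$ except on thin cliffs. Put
\[
\rho^\sharp(z)=\eta\,\chi_\delta(|z|)\exp\Big(K\,H\big(K^2|z|,\tfrac{m\theta}{2\pi}\big)\Big),
\]
where $\chi_\delta$ is smooth and nondecreasing, equal to $0$ on $[0,\delta/2]$ and to $1$ on $[\delta,\infty)$. We have $|\partial_\theta\rho^\sharp|\le C_{\delta,m}K\rho^\sharp$ and $|z|\partial_r\rho^\sharp\ge\delta K^3\rho^\sharp/20$. So $\rho^\sharp$ is admissible for large $K$.

Let $\tilde\rho'=\tilde\rho+\rho^\sharp+\rho^\flat$, where $\rho^\flat$ is smooth, radial, nondecreasing, and positive exactly for $|z|>\delta/4$. We choose $\rho^\flat$ and $\ve'$ last, so small that every $\rho$ in the statement satisfies
\begin{equation}\label{eq:sand}
\tilde\rho+\rho^\sharp\le\rho\le\tilde\rho+2\rho^\sharp\qquad\text{for }|z|\ge\delta .
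\end{equation}
If $\eta$, $\rho^\flat$ and $\ve'$ are small, then $\tilde\rho'$ is $(\delta/4)$-degenerate and $C^\infty$-close to $\tilde\rho$, and Lemma~\ref{lem:escape} applies to $f=f_\rho$.

Write $V(z)=|z|\varrho(z,0)$, let $\tilde V$ be the same quantity for $\tilde\rho$, and put $V^\sharp=|z|\rho^\sharp$. Then $V\le|gz|-|z|\le2V$. For $\delta\le|z|\le1$ we also have $V^\sharp\le V\le\tilde V+2V^\sharp$.

\medskip\noindent{\bf Durations:}
Put $L=10K^{-3}$. For $|z|\ge\delta$, we have $1/L\le\partial_r\log V^\sharp\le C_\delta/L$. So the orbit of $z$ takes at most $1+Le^{-i}/V^\sharp(z)$ steps to cross $[|z|+iL,|z|+(i+1)L]$ while it stays in the unit disc. Take $\eta$ so small that $V^\sharp\le L^2$. Summing over $0\le i\le1/L$, we get
\begin{equation}\label{eq:upper}
n(z)\le4L/V^\sharp(z)\qquad(\delta\le|z|\le1).
\end{equation}
If $\delta\le|z|\le r-\delta$ and $L<\delta$, then $V\le C_\delta V^\sharp(z)$ on the first of these intervals. Hence $n(z)\ge c_\delta L/V^\sharp(z)$, and for such $z$
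\begin{equation}\label{eq:logn}
\frac{\log(\eta\,n(z))}K=-H\big(K^2|z|,\tfrac{m\theta}{2\pi}\big)+O_\delta\Big(\frac{\log K}K\Big).
\end{equation}

Call an entry $z$ \emph{short} if $|z|\ge r+\delta$. Call it \emph{good} if
\[
\delta\le|z|\le r-\delta\quad\text{and}\quad K^2|z|-\tfrac{m\theta}{2\pi}\in[0,1-\delta]+\Z ,
\]
and \emph{bad} otherwise. The bad entries have area at most $C\delta$. Short entries have duration at most some $M$, which depends only on $\tilde\rho$ and $\delta$. Good entries have duration greater than $M$ if $\eta$ is small.

For a good entry, $H-\frac{m\theta}{2\pi}\in[0,\frac1{10}]+\Z$. So for large $K$, \eqref{eq:logn} shows that the exit point satisfies
\begin{equation}\label{eq:exit}
\frac{m\theta}{2\pi}+\frac{\log(\eta\,n[s])}K\in\big[-\tfrac15,\tfrac15\big]+\Z .
\end{equation}
On a local leaf $s$ is constant, so this confines $\theta$ to $m$ equally spaced sectors.

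\medskip\noindent{\bf A uniform bound on preimages:}
Let $Y_\delta$ be the set of $x\in Y$ whose first return involves no passage with entry $|z|<\delta$. We claim that for all Borel sets $E\subset Y$,
\begin{equation}\label{eq:pre}
\|Y_\delta\cap F^{-1}E\|\le C_1\|E\|,
\end{equation}
where $C_1\ge1$ depends only on $\tilde\rho$, provided $K$ is large and $\eta$ is small.

This is clear for the points which make no passage. For the others, note that the image of a unit disc under $f$ meets boundedly many plaques $\{|z|\le1,\ s=\text{const}\}$ of $B$. In each plaque, $f^n$ maps $\{n(z)=n\}$ into a disc of radius $2$. The interval $[|g^nz|,|g^{n+1}z|]$ has length at least $e^\tau-1$. By the Denjoy estimate, the Jacobian of $g^n$ at $z$ is therefore at least $c/V(z)$. So it suffices to bound
\[
\sum_n\sup\{V(z):\ \delta\le|z|\le1,\ n(z)=n\}.
\]
We do this separately for $V^\sharp$ and $\tilde V$.

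Let $V_-$ and $V_+$ be the extreme values of $V^\sharp$ on $\{\delta\le|z|\le1\}$. By \eqref{eq:upper}, only $n\le4L/V_-$ occur, and $V^\sharp(z)\le\min\{V_+,4L/n\}$. Also $\log(V_+/V_-)\le K^3+2K+\log(1/\delta)$. The sum for $V^\sharp$ is thus at most
\[
8L+4L\log(V_+/V_-)\le41
\]
for large $K$.

For $\tilde V$, let $\tilde g$ be the map associated with $\tilde\rho$, and let $r_1$ be as in the proof of Lemma~\ref{lem:escape}. Let $r_{j+1}$ be the preimage of $r_j$ under the radial map $\tilde g$. Orbits of $\tilde g$ starting in $\{r_1\le|z|\le1\}$ leave the unit disc within some time $n_1$. Since $|g^jz|\ge|\tilde g^jz|$, the inequality $n(z)>n_1+j$ forces $|z|<r_{j+1}$. For $j\ge1$ it follows that $\tilde V(z)\le r_j-r_{j+1}$, and the sum telescopes. This proves \eqref{eq:pre}.

\medskip\noindent{\bf The set $G$:}
Let $G$ consist of the points of $Y$ whose first $N$ returns involve no bad entry and at least one good entry. The points whose first return involves a bad entry form a set with $\|\cdot\|\le C\delta$. An orbit which enters $B_r^\circ$ has an entry that is not short. Decomposing according to the first bad entry, we get from Lemma~\ref{lem:escape} and \eqref{eq:pre}
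\[
\|Y\setminus G\|\le\ve/2+NC_1^N\,C\delta .
\]
We now fix $\delta$ so that this is at most $\ve$. This also fixes $M$.

\medskip\noindent{\bf The set $T$:}
The exit points of passages longer than $M$ form the set
\[
\Xi=\{(z,s)\in f(B)\setminus B:\ 0<|s|\le\lambda^{M+1}\}.
\]
Put $J=N(M+1)$. Let $T$ be the set of $y\in Y$ whose backward orbit first visits $\Xi$ at a time $0\le j\le J$, at a point satisfying \eqref{eq:exit}. For $x\in G$, the last good entry among the first $N$ returns is followed only by short ones. So $F^NG\subset T$.

Let $\Delta$ be a disc of radius $\ve$. In each leaf, $\Xi$ is a union of annuli with uniformly smooth boundaries. The maps $f^{\pm j}$, $j\le J$, are bounded in $C^2$ by a constant depending only on $J$. Hence the images of these boundaries under $f^j$, $j\le J$, meet $\Delta$ in subsets of boundedly many curves of bounded length. Cover $\Delta$ by a square grid, so fine that the squares meeting these curves or $\partial\Delta$ have total area less than $\operatorname{area}(\Delta)/20$. The mesh depends only on $J$ and $\ve$.

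Each remaining square either misses $T$, or has a constant first visit time $j\le J$. In the second case, $s\circ f^{-j}$ is constant on the square. The function $\theta\circ f^{-j}$ has gradient bounded below and second derivative bounded above, in terms of $J$ only. So the proportion of the square on which \eqref{eq:exit} holds tends to $\frac25$ as $m\to\infty$, uniformly in $\Delta$, $K$, $\eta$ and $\rho$. We fix $m$ so that it is less than $\frac9{20}$. Then $T$ occupies at most half of $\Delta$. Finally, we choose $K$ and $\eta$ as required above.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:ex}}
Start from any $\frac14$-degenerate function $\tilde\rho_2$. For $k\ge2$, apply Proposition~\ref{prop:step} to $\tilde\rho_k$ with $\ve=1/k$. This gives $\tilde\rho_{k+1}$ and a number $\ve_k'$. Take the successive differences so small that $\tilde\rho_k$ converges in $C^\infty$ to a function $\rho$ with $0\le\rho-\tilde\rho_{k+1}\le\ve'_k$ for all $k$. Then $\rho$ is admissible, $\|\rho\|_{C^2}\le\ve_*$, and $\rho$ vanishes exactly at $0$. By Lemma~\ref{lem:family}, $f=f_\rho$ has the stated hyperbolicity. Proposition~\ref{prop:step} provides $N_k$, $G_k$ and $T_k$ for this map, for every $k$.

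Suppose that $\mu$ is an SRB measure. The points which eventually stay in $B$ form a countable set in each leaf, so they have measure zero. Hence $0<\mu(Y)<\infty$, and $F$ preserves $\mu|_Y$. Partition $Y$ into finitely many Borel sets, each contained in a foliation chart. On each of them $d\mu=h(z,s)\,dz\,d\zeta(s)$, with $\zeta$ finite and $h$ integrable. Since $\|Y\setminus G_k\|\to0$, we have $\mu(G_k)\to\mu(Y)$. By invariance,
\[
\mu(T_k)=\mu(F^{-N_k}T_k)\ge\mu(G_k)\to\mu(Y).
\]

On the other hand, extend $h$ by zero, and let $h_k$ be its average in $z$ over discs of radius $1/k$. Then $h_k\to h$ in $L^1(dz\,d\zeta)$. Since $T_k$ occupies at most half of each such disc,
\[
\int_{T_k}h_k\,dz\,d\zeta\le\frac12\int h\,dz\,d\zeta .
\]
Summing over the charts gives $\limsup_k\mu(T_k)\le\mu(Y)/2$, a contradiction.
\end{proofof}

\end{document}
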